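\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=false]{hyperref}
\usepackage[top=30truemm,bottom=30truemm,left=33truemm,right=33truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
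\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\Se}{\mathsf{S}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cone}{Cone}

\title{An obstruction to phantoms on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether the derived category of a smooth Fano threefold can
contain a phantom, although Krah's phantom occurs on a Fano fourfold. We give an
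obstruction that applies to all Fano threefolds. A quasi-phantom on such a
variety either has Hochschild cohomology in a negative degree, or has full
support, upper Serre dimension at least $3$, and second Hochschild cohomology of
dimension at least $21$. The proof deforms the restriction functor to an
anticanonical K3 surface until all spherical objects disappear. As an
application, the least dimension of a smooth Fano variety containing Krah's
phantom is four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $X$ be a smooth projective variety. We call a nonzero admissible subcategory
$\cA \subset \cD(X)$ a \textit{quasi-phantom} if $\HH_*(\cA) = 0$, and a
\textit{phantom} if in addition $K_0(\cA) = 0$. The first examples came from
surfaces of general type and their products \cite{BBS,AO,GO,BBKS}. Krah
\cite{Krah} then found a phantom on the blow-up of $\P^2$ in ten general points.
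His phantom also occurs on smooth Fano varieties of every dimension at least
four, and this raises the following question.

\begin{prob}[{\cite[Problem 21]{JS}}] \label{prob:main}
Can the derived category of a smooth Fano threefold contain a phantom?
\end{prob}

In dimension two, Pirozhkov \cite{Pir} proved that $\P^2$ has no phantom, and
Borisov and Kemboi \cite{BK} did the same for certain blow-ups of $\P^2$ in
points of a cubic curve. In dimension three, Nordskova and Van den Bergh
\cite{NVdB} studied exceptional collections of maximal length on the Fano
threefolds whose Grothendieck group has rank four. A general admissible
subcategory need not be the complement of an exceptional collection, and much
less is known about it.

\subsection{Varieties with a K3 boundary}

The property of Fano threefolds that we use is shared by several other
varieties.

\begin{defi} \label{def:boundary}
A \textit{K3 boundary} of a smooth projective variety $X$ is a morphism
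$f \colon S \to X$ from a smooth projective K3 surface, of one of two kinds.
\begin{enumerate}
\item[(a)] $\dim X = 3$, and $f$ embeds $S$ as an anticanonical divisor.
\item[(b)] $\dim X = 2$, and $f$ is a double cover with
$f_*\cO_S \simeq \cO_X \oplus \omega_X$.
\end{enumerate}
\end{defi}

Every smooth Fano threefold has a K3 boundary, by Shokurov's theorem \cite{Sho}.
Enriques surfaces have one of kind (b), and so do rational surfaces with a
smooth curve in $|-2K_X|$.

The main result of this paper is the following.

\begin{thm}[\ref{thm:final}] \label{thm:main}
Let $X$ be a smooth projective variety with a K3 boundary $f \colon S \to X$, and
let $\cA \subset \cD(X)$ be a quasi-phantom such that $\HH^i(\cA) = 0$ for all
odd $i < 0$. Then the following hold.
\begin{enumerate}
\item[\rm (1)] $\dim \HH^2(\cA) \geq 21$.
\item[\rm (2)] The support of $\cA$ contains $f(S)$. If $X$ is a Fano threefold,
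the support is $X$.
\item[\rm (3)] The upper Serre dimension of $\cA$ is at least $3$.
\end{enumerate}
\end{thm}

There is no assumption on the Picard rank of $X$ or on the orthogonal complement
of $\cA$. The hypothesis on negative degrees is satisfied by the complement of
any exceptional collection of positive height. In particular it holds whenever
non-fullness is detected by Kuznetsov's criterion \cite{KuzHeight}.

\begin{rem}
Theorem~\ref{thm:main} falls short of a solution to Problem~\ref{prob:main}. It
does not exclude phantoms with negative Hochschild cohomology, nor those which
satisfy (1), (2) and (3). The remaining cases are described in
\S\ref{sect:comparison}.
\end{rem}

\subsection{Strategy}

The restriction $F \colon \cA \to \cD(S)$ is a spherical functor. If $G$ is its
left adjoint, there is therefore an exact triangle
\[ T \longrightarrow \id \xrightarrow{\ \eta\ } FG \]
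in which $T$ is an autoequivalence of $\cD(S)$. For a quasi-phantom, $T$ acts
trivially on cohomology. This alone says little, because the squares of all
spherical twists do so too.

Our main observation is that the vanishing of $\HH_*(\cA)$ also removes every
obstruction to deforming $\eta$ together with $\cD(S)$. This includes directions
in which $X$ cannot follow. We deform $S$ to a surface of Picard rank one, and at
the same time twist it by a formal Brauer class of infinite order. No spherical
object survives, so that $T$ becomes an even shift on the generic fibre. The
cohomology of $\Nat(\id, FG)$ can then be computed on the generic fibre. On the
special fibre it is $\HH^*(\cA)$, and semicontinuity gives the theorem.

Two of the ingredients are borrowed. Studying an admissible subcategory through
its spherical restriction to an anticanonical divisor is the method of
\cite{Pir,BK}, and rests on a result of Addington \cite{Add}. Controlling an
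autoequivalence by passing to a generic deformation of the K3 surface is due to
Huybrechts, Macr\`i and Stellari \cite{HMS08,HMS09}.

\subsection{Quasi-phantoms coming from surfaces}

Hochschild cohomology depends only on the dg category $\cA$, so
Theorem~\ref{thm:main} can be tested on examples that were constructed on other
varieties.

\begin{cor}[\ref{cor:known}]
Krah's phantom, and the quasi-phantoms on the classical Godeaux surface
\cite{BBS} and on Burniat surfaces \cite{AO}, do not occur on any variety with a
K3 boundary. In particular, the least dimension of a smooth Fano variety whose
derived category contains Krah's phantom is four.
\end{cor}

\subsection*{Structure of the paper}
\S\ref{sect:spherical} expresses the Hochschild cohomology of a quasi-phantom
through a kernel on $S \times S$.
\S\ref{sect:generic} constructs the twisted deformation of $S$ and determines
its cohomologically trivial autoequivalences.
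\S\ref{sect:lifting} lifts the morphism $\eta$ to this deformation.
\S\ref{sect:conclusion} proves the main results, and \S\ref{sect:comparison}
compares them with the situation in dimensions two and four.
Appendix~\ref{app} contains the obstruction calculation used in
\S\ref{sect:lifting}.

\begin{NaC}
The base field is $\C$. Triangulated categories carry their standard dg
enhancements. All functors are derived, and are dg (quasi-)functors.
\begin{enumerate}
\item[$\bullet$] $\cD(X)$ : the bounded derived category of coherent sheaves on $X$.
\item[$\bullet$] $\Phi_{\cM}$ : the integral functor with kernel $\cM$.
\item[$\bullet$] $\Se_{\cA}$ : the Serre functor of $\cA$.
\item[$\bullet$] $\Nat(\Phi,\Psi)$ : the complex of natural transformations,
that is, $\RHom$ of the corresponding bimodules. Thus $\Nat(\id,\id)$ computes
$\HH^*(\cA)$, and $\Nat(\id,\Se_{\cA})$ computes the graded dual of $\HH_*(\cA)$.
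\item[$\bullet$] $\Supp \cA$ : the union of the supports of the objects of $\cA$.
It is the support of a generator, and so is closed.
\item[$\bullet$] The upper Serre dimension of $\cA$ is $\limsup_k(-e_k/k)$, where
$e_k$ is the least $i$ with $\Hom(P,\Se_{\cA}^kP[i]) \neq 0$ for a classical
generator $P$. It does not depend on $P$ \cite{EL}.
\item[$\bullet$] $R = \C[[t]]$, $R_n = R/(t^{n+1})$ and $K = \C((t))$. For a
complex over $R$, the subscript $n$ denotes derived reduction to $R_n$.
\end{enumerate}
\end{NaC}

\section{Spherical functors and Hochschild cohomology} \label{sect:spherical}

Fix a K3 boundary $f \colon S \to X$ and an admissible subcategory
$I \colon \cA \hookrightarrow \cD(X)$. Put $F = f^* I$. Let $G$ and $F^R$ be the
left and right adjoints of $F$. The unit $\id \to FG$ is represented by a morphism
of kernels on $S \times S$, which we complete to an exact triangle
\begin{equation} \label{eq:special}
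\cT_0 \longrightarrow \cO_{\Delta} \xrightarrow{\ \eta_0\ } \cM_0 .
\end{equation}
Write $T = \Phi_{\cT_0}$.

We use the following criterion \cite[\S2]{Add}. If $C = \Cone(\id \to F^RF)$ is an
equivalence and $F^R \simeq CG$, then $\Cone(FF^R \to \id)$ is an equivalence.
The first two parts of the next lemma are essentially contained in the same
section of \cite{Add}.

\begin{lem} \label{lem:spherical}
The following hold.
\begin{enumerate}
\item[\rm (1)] The counit lies in an exact triangle
$GF \to \id_{\cA} \to \Se_{\cA}^{-1}[3]$.
\item[\rm (2)] The functor $T$ is an autoequivalence of $\cD(S)$.
\item[\rm (3)] There is an isomorphism $\Se_{\cA}^{-1}G \simeq GT[-1]$.
\end{enumerate}
\end{lem}

\begin{proof}
The fibre of $\cO_X \to f_*\cO_S$ is $\omega_X$ in case (a) of
Definition~\ref{def:boundary}, and $\omega_X[-1]$ in case (b). In both cases we
get a triangle $\Se_{\cD(X)}[-3] \to \id \to f_*f^*$. Since
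$I^R \Se_{\cD(X)} I \simeq \Se_{\cA}$, it induces a triangle
\[ \Se_{\cA}[-3] \longrightarrow \id_{\cA} \longrightarrow F^RF . \]
Passing to left adjoints gives (1).

The same triangle shows that $C \simeq \Se_{\cA}[-2]$. As $\Se_{\cD(S)} = [2]$,
we have $F^R \simeq \Se_{\cA}G[-2] \simeq CG$. By the criterion above,
$\Cone(FF^R \to \id)$ is an equivalence. Its left adjoint is $T$, which proves
(2).

The morphism $GFG \to G$ is split by $G\eta_0$, so its fibre is isomorphic to
$\Cone(G\eta_0) = GT[1]$. By (1) this fibre is also $\Se_{\cA}^{-1}G[2]$. This
proves (3).
\end{proof}

\begin{prop} \label{prop:etale}
Assume that $\HH_*(\cA) = 0$.
\begin{enumerate}
\item[\rm (1)] The natural map $\Nat(\id_{\cA},\id_{\cA}) \to \Nat(G,G)$ is a
quasi-isomorphism.
\item[\rm (2)] There is an isomorphism
$\HH^*(\cA) \simeq \Ext^*(\cO_{\Delta},\cM_0)$ which sends $1$ to $\eta_0$.
\item[\rm (3)] $\ch(\cT_0) = \ch(\cO_{\Delta})$ in $H^*(S \times S,\Q)$.
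\end{enumerate}
\end{prop}

\begin{proof}
Under the adjunction $\Nat(G,G) \simeq \Nat(GF,\id_{\cA})$, the map in (1) is
composition with the counit. By Lemma~\ref{lem:spherical}~(1) its fibre is
\[ \Nat(\Se_{\cA}^{-1}[3],\id_{\cA}) \simeq \Nat(\id_{\cA},\Se_{\cA})[-3], \]
which is acyclic by assumption. This proves (1). Statement (2) follows from (1)
and the adjunction $\Nat(G,G) \simeq \Nat(\id,FG)$.

The functor $FG$ factors through $\cA$, so it acts by zero on $\HH_*(S)$. The
modified Hochschild--Kostant--Rosenberg isomorphism identifies the action of an
integral functor on Hochschild homology with its action on cohomology \cite{MS}.
By the K\"unneth formula the Mukai vector of $\cM_0$ is zero, and hence
$\ch(\cM_0) = 0$. Now (3) follows from \eqref{eq:special}.
\end{proof}

\section{A generic twisted deformation} \label{sect:generic}

In this section $S$ is an arbitrary projective K3 surface. The arguments adapt
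those of \cite{HMS08,HMS09}. The deformation used in \cite{HMS09} retains one
spherical object, the structure sheaf, whereas ours retains none.

\subsection{The construction} \label{sect:construction}

Choose a primitive ample class on $S$. In the deformation space of the polarized
surface, each line bundle that is not proportional to the polarization deforms
only along a proper closed subscheme \cite[Chapter 9]{Huy}. A formal arc contained
in none of these countably many subschemes gives a smooth projective family
\[ \cS \longrightarrow \Spec R \]
with special fibre $S$, whose geometric generic fibre has Picard rank one. Let
$\fS$ be its $t$-adic completion, and put $S_n = \cS \otimes R_n$.

The exact sequence of Zariski sheaves
\begin{equation} \label{eq:exp}
0 \longrightarrow t\cO_{\fS} \xrightarrow{\ \exp\ } \cO_{\fS}^{\times}
\longrightarrow \cO_S^{\times} \longrightarrow 1
\end{equation}
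has a connecting map $\delta \colon \Pic(S) \to H^2(\fS,t\cO_{\fS}) \simeq tR$.
Since $\Pic(S)$ is countable, we can choose $\xi \in H^2(\fS,t\cO_{\fS})$ such
that
\begin{equation} \label{eq:xi}
r\xi \notin \delta(\Pic(S)) \quad \text{for all integers } r \neq 0.
\end{equation}
Represent $\xi$ by a \v{C}ech cocycle on a finite affine cover, and put
$\alpha = \exp(\xi)$. The cocycle $\alpha$ is equal to $1$ modulo $t$.

Let $\hD$ be the category of perfect complexes of $\alpha$-twisted sheaves on
$\fS$. Let $\hK$ be the category of perfect complexes of
$(\alpha^{-1} \boxtimes \alpha)$-twisted sheaves on $\fS \times_R \fS$. The twist
is canonically trivial on the diagonal, so $\cO_{\Delta} \in \hK$. Reduction
modulo $t$ takes values in $\cD(S)$ and $\cD(S \times S)$ respectively. We record
the standard properties of these categories that will be used.

\begin{enumerate}
\item[(i)] Both formal schemes are regular, so the perfect complexes are the
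bounded complexes with coherent cohomology.
\item[(ii)] Each category is the homotopy limit of the corresponding categories
over the rings $R_n$. On an affine open set where the twist is trivial this is
\cite[Lemma 4.2]{Bhatt}, and the general case follows by Zariski descent.
\item[(iii)] For two objects $P$ and $Q$, the complex $P^{\vee} \otimes Q$ is
untwisted, and so it is algebraic by Grothendieck's existence theorem. Hence
$\RHom(P,Q)$ is a perfect complex of $R$-modules with reduction $\RHom(P_0,Q_0)$.
Put $\ext^i(P,Q) = \dim_K \Ext^i(P,Q) \otimes K$. Then
\[ \ext^i(P,Q) \leq \dim \Ext^i(P_0,Q_0). \]
In $\hD$, Serre duality gives $\ext^i(P,Q) = \ext^{2-i}(Q,P)$.
\item[(iv)] Call $P$ \textit{torsion} if a power of $t$ kills its cohomology
sheaves. Then $P_0$ has class zero in the Grothendieck group, as one sees by
reducing to a sheaf killed by $t$. Torsion objects become zero in the category
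$\hK \otimes K$ obtained by tensoring all morphism spaces with $K$.
\end{enumerate}

Every finite extension of $K$ has the form $\C((t^{1/e}))$. Base change to
$\C[[t^{1/e}]]$ preserves \eqref{eq:xi}, because it only composes $\delta$ with an
injection. The results of \S\ref{sect:sheaves} therefore hold after any such base
change.

\subsection{Twisted sheaves} \label{sect:sheaves}

\begin{lem} \label{lem:norigid}
If a coherent $\alpha$-twisted sheaf $Q$ on $\fS$ is not torsion, then
$\ext^1(Q,Q) \geq 2$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $Q$. Then $\det Q$ is an $\alpha^r$-twisted line bundle, so
$\exp(r\xi)$ is trivial in $H^2(\fS,\cO_{\fS}^{\times})$. By \eqref{eq:exp} and
\eqref{eq:xi} we have $r = 0$. Thus $\det Q$ is an ordinary line bundle, and it
comes from $\cS$. The generic fibre has Picard rank one, so $c_1(Q_0)^2 \geq 0$.
Serre duality and Riemann--Roch on $S$ now give
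\[ 2\ext^0(Q,Q) - \ext^1(Q,Q) = \chi(Q_0,Q_0) = -c_1(Q_0)^2 \leq 0 . \]
Finally $\ext^0(Q,Q) \geq 1$, since $Q$ is not torsion.
\end{proof}

A section $x$ of $\cS$ over $R$ lies in an open subset of $\fS$ on which $\alpha$
is trivial. It therefore defines an object $\cO_x \in \hD$.

\begin{lem} \label{lem:points}
Let $\cT \in \hK$. Assume that $\Phi_{\cT_0}$ is an equivalence and that
$\ch(\cT_0) = \ch(\cO_{\Delta})$. For every section $x$ there are a section $y(x)$
and an even integer $m(x)$ with the following property. The cohomology sheaves of
$\Phi_{\cT}(\cO_x)$ are torsion except in degree $m(x)$, where the quotient by the
torsion subsheaf is $\cO_{y(x)}$.
\end{lem}

\begin{proof}
Put $P = \Phi_{\cT}(\cO_x)$. The map $\RHom(\cO_x,\cO_x) \to \RHom(P,P)$ is a
quasi-isomorphism modulo $t$, and hence is a quasi-isomorphism. In particular $P$
is not torsion and $\ext^1(P,P) = 2$. Consider the spectral sequence
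\[ E_2^{p,q} = \bigoplus_i \Ext^p(\cH^i(P),\cH^{i+q}(P)) \otimes K
\ \Longrightarrow\ \Ext^{p+q}(P,P) \otimes K . \]
By Serre duality it is concentrated in the columns $0 \leq p \leq 2$, so
$E_2^{1,0}$ survives. Hence $\sum_i \ext^1(\cH^i(P),\cH^i(P)) \leq 2$. By
Lemma~\ref{lem:norigid}, exactly one cohomology sheaf $\cH^m(P)$ is not torsion.

Let $Q$ be its quotient by the torsion subsheaf. Then $Q$ is flat over $R$, and
$Q_0$ is a sheaf. By (iv) and the assumption on $\ch(\cT_0)$, the class
$(-1)^m\ch(Q_0) = \ch(P_0)$ is that of a point. Therefore $m$ is even and $Q_0$ has
length one. It follows that $Q$ is free of rank one over $R$, and so it is the
structure sheaf of a section.
\end{proof}

\subsection{Cohomologically trivial kernels}

\begin{prop} \label{prop:shift}
Let $\cT \in \hK$ be as in Lemma~\ref{lem:points}. Then there is an even integer
$m$ such that $\cT \simeq \cO_{\Delta}[-m]$ in $\hK \otimes K$.
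\end{prop}

\begin{proof}
Let $\cH^i$ be the quotient of $\cH^i(\cT)$ by its torsion subsheaf. The
annihilator of $\cH^i$ is an ordinary coherent ideal sheaf. It defines a closed
subscheme $Z_i \subset \cS \times_R \cS$ which is flat over $R$.

\textit{Step 1: the support is a graph.}
Let $W \subset \fS \times_R \fS$ be an affine open set on which the twist is
trivial. The maximal ideals of $\cO(W)[1/t]$ are the closed points of
$\cS_K \times \cS_K$ that specialize into $W$, and the completed local rings agree.
Thus $\cT$ has a completed stalk $\cT_z$ at each closed point $z$ of
$\cS_K \times \cS_K$. It is a perfect complex over $\hO_z$.

After a finite extension of $K$, we may write $z = (x,y)$ for two sections $x$ and
$y$. The complex $\cT_z \otimes_{\hO_x} K$ is the completed stalk of
$\Phi_{\cT}(\cO_x)$ at $y$. By Lemma~\ref{lem:points} it is $K[-m(x)]$ if
$y = y(x)$, and zero otherwise. In the second case $\cT_z = 0$ by Nakayama's lemma.
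In the first case the top cohomology of $\cT_z$ lies in degree $m(x)$, and lifting
a generator gives a map of complexes of $\hO_x$-modules
\[ \hO_x[-m(x)] \longrightarrow \cT_z . \]
Both sides are complete for the maximal ideal of $\hO_x$, and the map is a
quasi-isomorphism modulo this ideal. Hence it is a quasi-isomorphism. It follows
that $z$ lies on $Z_i$ only for $i = m(x)$. Moreover, the completed local ring of
this $Z_i$ at $z$ is an $\hO_x$-algebra acting faithfully on a free $\hO_x$-module of
rank one, so it equals $\hO_x$.

Consequently, the first projection $\bigsqcup_i Z_{i,K} \to \cS_K$ is \'etale and
bijective on $\overline{K}$-points. It is therefore an isomorphism. Since $\cS_K$
is connected, only one $Z_i$ is nonempty, say $Z = Z_m$, and $m$ is even. The scheme
$Z_K$ is the graph of a morphism $g \colon \cS_K \to \cS_K$. After inverting $t$, the
sheaf $\cH = \cH^m$ is locally free of rank one on $Z$.

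\textit{Step 2: the graph is the diagonal.}
By (iv) we have
\begin{equation} \label{eq:ch}
\ch(\cH_0) = \ch(\cT_0) = \ch(\cO_{\Delta}).
\end{equation}
At a generic point of the special fibre of $Z$, the modules $\cH$ and $\cO_Z$ have
no $t$-torsion and become isomorphic after inverting $t$. Their reductions modulo
$t$ therefore have the same length. By \eqref{eq:ch}, the special fibre of $Z$ has
the cohomology class of the diagonal.

Cycle classes are compatible with specialization, so $g$ acts as the identity on
the $\ell$-adic cohomology of $\cS_{\overline{K}}$. In particular $g$ preserves an
ample class and has degree one, so it is an automorphism. In characteristic zero
the automorphism group of a K3 surface acts faithfully on $H^2$
\cite[Chapter 15]{Huy}. Thus $g = \id$, and $Z$ is the diagonal by flatness.

\textit{Step 3: the line bundle is trivial.}
The twist is trivial on the diagonal, so $\cH = \Delta_*\cL$ for an $R$-flat
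coherent sheaf $\cL$ on $\cS$, and $\cL_K$ is a line bundle. By \eqref{eq:ch} and
Grothendieck--Riemann--Roch we have $\ch(\cL_0) = 1$. Hence $\cL_K$ has degree zero
on a K3 surface of geometric Picard rank one, and so it is trivial. A multiple of a
trivialization by a power of $t$ gives a morphism $\cO_{\Delta} \to \cH$ with
torsion cone. Therefore $\cT \simeq \cH[-m] \simeq \cO_{\Delta}[-m]$ in
$\hK \otimes K$.
\end{proof}

\section{Deformation of the unit} \label{sect:lifting}

We return to the setting of \S\ref{sect:spherical}, and apply the construction of
\S\ref{sect:construction} to the boundary $S$. To lift $\eta_0$, we first translate
kernels into bimodules. There are no $\alpha$-twisted vector bundles of positive
rank on $\fS$, but a torsion object is enough for this purpose.

\begin{lem} \label{lem:generator}
There is an object $E \in \hD$ with the following properties for every
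$n \geq 0$. The complex $E_n$ is a compact generator of the derived category of
quasi-coherent twisted sheaves on $S_n$, and $E_n^{\vee} \boxtimes E_n$ is one on
$S_n \times_{R_n} S_n$.
\end{lem}

\begin{proof}
Let $P$ be a classical generator of $\cD(S)$, and let $E$ be its direct image under
$S \hookrightarrow \fS$. Then $E_0$ is the fibre of a morphism
$\epsilon \colon P \to P[2]$. By the octahedral axiom, the triangulated subcategory
generated by $E_0$ contains the cone of every power $\epsilon^k$. For large $k$ we
have $\epsilon^k = 0$, so this cone has $P[1]$ as a direct summand. Thus $E_0$ is a
generator on $S$, and $E_0^{\vee} \boxtimes E_0$ is a generator on $S \times S$.

Twisted perfect complexes on a quasi-compact separated scheme are compact
\cite{Toen}. Suppose that $\RHom(E_n,Q) = 0$ for a complex $Q$ on $S_n$. Then
\[ \RHom(E_0,Q \otimes_{R_n} \C) \simeq \RHom(E_n,Q) \otimes_{R_n} \C = 0, \]
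so $Q \otimes_{R_n} \C = 0$. Since $R_n$ is an iterated extension of copies of $\C$,
we get $Q = 0$. The same argument applies on the product.
\end{proof}

\begin{thm} \label{thm:lift}
Assume that $\HH_*(\cA) = 0$. Then there is an exact triangle
\begin{equation} \label{eq:lifted}
\cT \xrightarrow{\ u\ } \cO_{\Delta} \xrightarrow{\ \eta\ } \cM
\end{equation}
in $\hK$ whose reduction modulo $t$ is \eqref{eq:special}.
\end{thm}

\begin{proof}
Let $E$ be as in Lemma~\ref{lem:generator}. Let $B$ be a model of the dg
$R$-algebra $\RHom(E,E)$ which is free as a graded $R$-module. Then
$B_n \simeq \RHom(E_n,E_n)$. By Lemma~\ref{lem:generator} and Morita theory, the
functor
\begin{equation} \label{eq:morita}
\mathcal{N} \longmapsto \RHom(E_n,\Phi_{\mathcal{N}}(E_n))
\end{equation}
is an equivalence from quasi-coherent twisted kernels on $S_n \times_{R_n} S_n$ to
$R_n$-linear $B_n$-bimodules. These equivalences commute with reduction, and they
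send $\cO_{\Delta}$ to $B_n$.

Put $a = G(E_0)$ and $A_0 = \RHom(a,a) \simeq \RHom(E_0,FGE_0)$. The functor $G$
gives a morphism of algebras $\varphi_0 \colon B_0 \to A_0$. The underlying morphism
of bimodules corresponds to $\eta_0$ under \eqref{eq:morita}.

Let $\bA \subset \cA$ be the full dg subcategory whose objects are $a$ and a
classical generator of $\cA$. By Morita invariance, the restriction map of
Hochschild cochain complexes
\[ C^*(\bA,\bA) \longrightarrow C^*(B_0,A_0) \]
is identified with $\Nat(\id_{\cA},\id_{\cA}) \to \Nat(G,G)$. It is a
quasi-isomorphism by Proposition~\ref{prop:etale}~(1).
Proposition~\ref{prop:Ainfty} now gives a compatible system of $A_{\infty}$-algebras
$A_n$, free over $R_n$, and $A_{\infty}$-morphisms $\varphi_n \colon B_n \to A_n$
lifting $\varphi_0$.

Regard $\varphi_n$ as a morphism of $A_{\infty}$-bimodules over $B_n$. Tensoring on
both sides with the bar resolution of $B_n$ turns it into a morphism of unital dg
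bimodules, compatibly with reduction. Through \eqref{eq:morita} we obtain a
compatible system of morphisms of kernels $\eta_n \colon \cO_{\Delta} \to \cM_n$.
Each $\cM_n$ is perfect, since its reduction modulo a nilpotent ideal is the perfect
complex $\cM_0$. By property (ii) in \S\ref{sect:construction}, this system defines a
morphism $\eta$ in $\hK$. We take $\cT$ to be its fibre.
\end{proof}

\section{Conclusions} \label{sect:conclusion}

\subsection{The main result}

\begin{thm} \label{thm:final}
Let $f \colon S \to X$ be a K3 boundary, and let $\cA \subset \cD(X)$ be a
quasi-phantom with $\HH^i(\cA) = 0$ for all odd $i<0$. Then the following hold.
\begin{enumerate}
\item[\rm (1)] $\dim \HH^2(\cA) \geq 21$.
\item[\rm (2)] $\Supp \cA \supset f(S)$. If $X$ is a Fano threefold, then
$\Supp \cA = X$.
\item[\rm (3)] The upper Serre dimension of $\cA$ is at least $3$.
\end{enumerate}
\end{thm}

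\begin{proof}
Take the triangle \eqref{eq:lifted}. By Lemma~\ref{lem:spherical}~(2) and
Proposition~\ref{prop:etale}~(3), Proposition~\ref{prop:shift} applies to $\cT$. Thus
$\cT \simeq \cO_{\Delta}[-m]$ in $\hK \otimes K$ for an even integer $m$. Put
\[ H^i = \Ext^i(\cO_{\Delta},\cO_{\Delta}) \otimes K, \qquad
N^i = \Ext^i(\cO_{\Delta},\cM), \qquad V^i = N^i \otimes K . \]
The reduction of $\RHom(\cO_{\Delta},\cO_{\Delta})$ computes $\HH^*(S)$, which is
concentrated in even degrees. Its minimal free model over $R$ therefore has zero
differential. Hence $H^0$, $H^2$ and $H^4$ have dimensions $1$, $22$ and $1$, and all
other $H^i$ vanish. The morphism $u$ defines an element of $H^m$, and
\eqref{eq:lifted} gives an exact sequence
\begin{equation} \label{eq:les}
H^{i-m} \xrightarrow{\ u\ } H^i \longrightarrow V^i \longrightarrow
H^{i+1-m} \xrightarrow{\ u\ } H^{i+1} .
\end{equation}
On the other hand, Proposition~\ref{prop:etale}~(2) gives exact sequences
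\begin{equation} \label{eq:uct}
0 \longrightarrow N^i/tN^i \longrightarrow \HH^i(\cA) \longrightarrow
\ker(t \colon N^{i+1} \to N^{i+1}) \longrightarrow 0 .
\end{equation}
In particular $\dim \HH^i(\cA) \geq \dim_K V^i$.

We claim that $m \geq 2$. There are three cases to exclude.
\begin{enumerate}
\item[(A)] Suppose that $m<0$. Then \eqref{eq:les} gives $V^{m-1} \simeq H^0$, so
$\HH^{m-1}(\cA) \neq 0$.
\item[(B)] Suppose that $m = 0$ and $u = 0$ in $H^0$. Then $V^{-1} \simeq H^0$, so
$\HH^{-1}(\cA) \neq 0$.
\item[(C)] Suppose that $m = 0$ and $u \neq 0$ in $H^0 = K$. Then $u$ is invertible,
so $V^0 = 0$ and $N^0$ is a torsion module. It is nonzero, because $\eta \in N^0$
reduces to $1 \in \HH^0(\cA)$ and $\cA \neq 0$. By \eqref{eq:uct} we again have
$\HH^{-1}(\cA) \neq 0$.
\end{enumerate}
Each case contradicts the hypothesis, and the claim follows.

Now $\dim H^{2-m} \leq 1$, so \eqref{eq:les} gives $\dim V^2 \geq 21$. This proves
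(1).

Let $x_0 \in S$ be a point, and extend it to a section $x$ of $\cS$. Since $m>0$, the
group $\Hom(\cO_x,\Phi_{\cT}\cO_x) \otimes K$ vanishes. By \eqref{eq:lifted} it follows
that $\ext^0(\cO_x,\Phi_{\cM}\cO_x) \geq 1$. After inverting $t$ the functor
$\Phi_{\cT}[m]$ is the identity, so
\[ \ext^0(\cO_x,\Phi_{\cM}\Phi_{\cT}^k\cO_x[mk]) \geq 1 \quad \text{for all } k \geq 0. \]
Put $b = G(\cO_{x_0})$. Semicontinuity and Lemma~\ref{lem:spherical}~(3) give
\begin{equation} \label{eq:serre}
\Hom(b,\Se_{\cA}^{-k}b[(m+1)k]) \simeq \Hom(\cO_{x_0},FGT^k\cO_{x_0}[mk]) \neq 0 .
\end{equation}

For $k=0$ this says that $\Hom(\cO_{x_0},f^*b) \neq 0$, so $f(x_0) \in \Supp b$. Hence
$f(S) \subset \Supp \cA$. On a Fano threefold the smooth anticanonical divisors cover
a dense subset, and each of them is a K3 boundary. This proves (2).

By Serre duality, \eqref{eq:serre} is equivalent to
$\Hom(b,\Se_{\cA}^{k+1}b[-(m+1)k]) \neq 0$. Using a generator that has $b$ as a direct
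summand, we see that the upper Serre dimension is at least $m+1 \geq 3$. This proves
(3).
\end{proof}

\subsection{Application to quasi-phantoms on surfaces}

Let $\cA \subset \cD(Y)$ be the orthogonal complement of an exceptional collection of
height $h$ on a smooth projective variety $Y$. Kuznetsov \cite{KuzHeight} proved that
the restriction $\HH^i(Y) \to \HH^i(\cA)$ is an isomorphism for $i \leq h-2$. We say
that the collection has \textit{maximal length} if its length is
$\dim H^*(Y,\Q)$. By additivity of Hochschild homology, this is equivalent to
$\HH_*(\cA) = 0$.

\begin{prop} \label{prop:height}
Let $Y$ be a smooth projective variety with $\dim \HH^2(Y) \leq 20$. Let $\cA$ be the
orthogonal complement of an exceptional collection on $Y$ of maximal length and of
height at least $4$. Then $\cA$ is not equivalent to an admissible subcategory of
$\cD(X)$ for any variety $X$ with a K3 boundary.
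\end{prop}

\begin{proof}
We have $\HH^i(\cA) \simeq \HH^i(Y)$ for $i \leq 2$. Thus $\HH^0(\cA) \neq 0$, so $\cA$
is a quasi-phantom. It has no negative Hochschild cohomology, and
$\dim \HH^2(\cA) \leq 20$. An embedding would contradict Theorem~\ref{thm:final}~(1).
\end{proof}

\begin{cor} \label{cor:known}
Krah's phantom, and the quasi-phantoms of \cite{BBS} and \cite{AO}, are not equivalent
to admissible subcategories on any variety with a K3 boundary. The least dimension of
a smooth Fano variety whose derived category contains Krah's phantom is four.
\end{cor}

\begin{proof}
The three exceptional collections have maximal length and height $4$. See \cite{Krah}
for the first, and \cite{KuzHeight} for the other two. On each of the surfaces
$H^2(\cO_Y) = H^0(\omega_Y^{-1}) = 0$, so $\HH^2(Y) \simeq H^1(T_Y)$. This space has
dimension $12$, $8$ and $4$ respectively, and Proposition~\ref{prop:height} applies.

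In particular, Krah's phantom does not occur on a Fano threefold. It does not occur on
a Fano variety of smaller dimension either, since a product with a projective space
would then give a threefold example. It does occur on a Fano fourfold
\cite[Problem 21]{JS}.
\end{proof}

\begin{rem}
Taking $X = Y$ in Proposition~\ref{prop:height} shows that a variety with a K3 boundary
and $\dim \HH^2 \leq 20$ has no exceptional collection of maximal length and height at
least $4$. This applies to the blow-up $Y$ of $\P^2$ in the ten nodes of a rational
sextic. It agrees with a direct check on Krah's collection. That collection contains
$\cO_Y$ and the line bundles $\cO_Y(2K_Y - E_i)$, where the $E_i$ are the exceptional
curves. It therefore stops being exceptional as soon as $-2K_Y$ is effective.
\end{rem}

\section{Comparison with other dimensions} \label{sect:comparison}

\subsection{Surfaces and fourfolds}

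For a surface with a smooth anticanonical curve of genus one, a cohomologically
trivial autoequivalence of the curve already sends points to shifted points. This is
why the arguments of \cite{Pir,BK} can be carried out on the surface itself. On a K3
surface, Proposition~\ref{prop:shift} gives the analogous statement only after a
deformation. The variety $X$ is then no longer available, and we recover information
about $\cA$ only through semicontinuity.

For a Fano fourfold, a smooth anticanonical divisor has $H^2(\cO) = 0$, so the twist
$\alpha$ has no counterpart. Krah's phantom shows that
Theorem~\ref{thm:main}~(1) is indeed false for Fano fourfolds.

\subsection{The remaining cases}

The proof of Theorem~\ref{thm:final} attaches an even integer $m$ to any quasi-phantom
on a Fano threefold and any lift \eqref{eq:lifted}. There are two possibilities that we
cannot exclude. In case (C) the kernel $\cM$ is torsion, so the monad $FG$ disappears
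on the generic fibre. In all other cases $\cM$ is generically an extension of
$\cO_{\Delta}[1-m]$ by $\cO_{\Delta}$. Ruling out both would give a negative answer to
Problem~\ref{prob:main}.

\appendix
\section{Lifting $A_{\infty}$-morphisms} \label{app}

The following is a standard obstruction argument. We write it out because the target
category has to be allowed to acquire curvature.

\begin{prop} \label{prop:Ainfty}
Let $\bA$ be a dg category over $\C$ with finitely many objects, let $a$ be one of
them, and put $A_0 = \bA(a,a)$. Let $B$ be a dg $R$-algebra which is free as a graded
$R$-module, and let $\varphi_0 \colon B_0 \to A_0$ be an $A_{\infty}$-morphism. Assume
that the induced map
\[ \rho \colon C^*(\bA,\bA) \longrightarrow C^*(B_0,A_0) \]
of Hochschild cochain complexes is a quasi-isomorphism. Then there are uncurved
$A_{\infty}$-algebra structures $A_n$ on $A_0 \otimes R_n$ and $A_{\infty}$-morphisms
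$\varphi_n \colon B_n \to A_n$ which lift the given data and are compatible with
reduction.
\end{prop}

\begin{proof}
Choose an identification of graded modules $B \simeq B_0 \otimes R$. Write
$\mathsf{T}B_0$ and $\mathsf{T}\bA$ for the tensor coalgebras of $B_0[1]$ and $\bA[1]$,
including the tensors of length zero. The second is formed from composable strings of
morphisms. The dg structures give square-zero coderivations $D_B$ of
$\mathsf{T}B_0 \otimes R$ and $D_0$ of $\mathsf{T}\bA$. The morphism $\varphi_0$ gives a
coalgebra map $\Psi_0 \colon \mathsf{T}B_0 \to \mathsf{T}\bA$. Up to a common shift,
$C^*(\bA,\bA)$ is the complex of coderivations of $\mathsf{T}\bA$, and $C^*(B_0,A_0)$ is
the complex of coderivations along $\Psi_0$. In these terms $\rho(c) = c\Psi_0$.

The mapping fibre of $\rho$ is acyclic. Its elements of degree $p$ are pairs $(c,e)$ of
such coderivations, of degrees $p$ and $p-1$. Its differential is
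\[ \partial(c,e) = \bigl([D_0,c],\ D_0e + (-1)^p eD_B - (-1)^p c\Psi_0\bigr), \]
where $D_B$ is taken modulo $t$.

We construct by induction on $n$ a coderivation $D$ of degree one and a coalgebra map
$\Psi$ over $R_n$, lifting $D_0$ and $\Psi_0$, such that
\begin{equation} \label{eq:MC}
D^2 = 0, \qquad D\Psi = \Psi D_B .
\end{equation}
Both are determined by their Taylor components, and we allow components of arity zero.
These are divisible by $t$, so all the sums involved are finite.

Given a solution over $R_{n-1}$, lift its Taylor components arbitrarily to $R_n$. Then
\[ D^2 = t^nc, \qquad D\Psi - \Psi D_B = t^ne \]
for a coderivation $c$ of degree $2$ and a coderivation $e$ along $\Psi_0$ of degree
$1$. The identities
\[ [D,D^2] = 0, \qquad D(D\Psi - \Psi D_B) + (D\Psi - \Psi D_B)D_B = D^2\Psi \]
say that $\partial(c,e) = 0$. Replacing $(D,\Psi)$ by $(D + t^nc',\Psi + t^ne')$ adds
$\partial(c',e')$ to $(c,e)$. By acyclicity we can arrange that $(c,e) = 0$. This
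completes the induction.

Let $\mu_k$ and $\psi_k$ be the Taylor components of $D$ and $\Psi$. Define operations
on $A_0[1] \otimes R_n$ by inserting $\psi_0$ in all possible ways:
\[ \mu'_k(x_1,\dots,x_k) = \sum \mu(\psi_0,\dots,\psi_0,x_1,\psi_0,\dots,\psi_0,x_k,
\psi_0,\dots,\psi_0) . \]
They satisfy the curved $A_{\infty}$-relations, by the first equation in \eqref{eq:MC}.
The second equation in arity zero says that $\mu'_0 = 0$. In positive arity it says that
$(\psi_k)_{k \geq 1}$ is an $A_{\infty}$-morphism from $B_n$ to
$A_n = (A_0 \otimes R_n,\mu')$.
\end{proof}

\begin{thebibliography}{BBKS15}

\bibitem[Add16]{Add} N.~Addington, \textit{New derived symmetries of some hyperk\"ahler
varieties}, Algebr. Geom. \textbf{3} (2016), 223--260.

\bibitem[AO13]{AO} V.~Alexeev and D.~Orlov, \textit{Derived categories of Burniat surfaces
and exceptional collections}, Math. Ann. \textbf{357} (2013), 743--759.

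\bibitem[BBKS15]{BBKS} C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov and P.~Sosna,
\textit{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc.
\textbf{17} (2015), 1569--1592.

\bibitem[BBS13]{BBS} C.~B\"ohning, H.-C.~Graf von Bothmer and P.~Sosna, \textit{On the
derived category of the classical Godeaux surface}, Adv. Math. \textbf{243} (2013),
203--231.

\bibitem[Bha16]{Bhatt} B.~Bhatt, \textit{Algebraization and Tannaka duality}, Camb. J. Math.
\textbf{4} (2016), 403--461.

\bibitem[BK24]{BK} L.~Borisov and K.~Kemboi, \textit{Non-existence of phantoms on some
non-generic blowups of projective plane}, preprint, 2024.

\bibitem[EL21]{EL} A.~Elagin and V.~A.~Lunts, \textit{Three notions of dimension for
triangulated categories}, J. Algebra \textbf{569} (2021), 334--376.

\bibitem[GO13]{GO} S.~Gorchinskiy and D.~Orlov, \textit{Geometric phantom categories},
Publ. Math. IH\'ES \textbf{117} (2013), 329--349.

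\bibitem[HMS08]{HMS08} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \textit{Stability
conditions for generic K3 categories}, Compos. Math. \textbf{144} (2008), 134--162.

\bibitem[HMS09]{HMS09} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \textit{Derived
equivalences of K3 surfaces and orientation}, Duke Math. J. \textbf{149} (2009), 461--507.

\bibitem[Huy16]{Huy} D.~Huybrechts, \textit{Lectures on K3 surfaces}, Cambridge University
Press, 2016.

\bibitem[JS26]{JS} \textit{Report on the first Jane Street Math+AI Workshop},
arXiv:2612.50916.

\bibitem[Kra24]{Krah} J.~Krah, \textit{A phantom on a rational surface}, Invent. Math.
\textbf{235} (2024), 1009--1018.

\bibitem[Kuz15]{KuzHeight} A.~Kuznetsov, \textit{Height of exceptional collections and
Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. \textbf{708}
(2015), 213--243.

\bibitem[MS09]{MS} E.~Macr\`i and P.~Stellari, \textit{Infinitesimal derived Torelli theorem
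for K3 surfaces} (with an appendix by S.~Mehrotra), Int. Math. Res. Not. (2009),
3190--3220.

\bibitem[NVdB24]{NVdB} A.~Nordskova and M.~Van den Bergh, preprint on full exceptional
collections on Fano threefolds and groups generated by spherical twists, 2024.

\bibitem[Pir23]{Pir} D.~Pirozhkov, \textit{Admissible subcategories of del Pezzo surfaces},
Adv. Math. \textbf{424} (2023), 109046.

\bibitem[Sho79]{Sho} V.~V.~Shokurov, \textit{Smoothness of a general anticanonical divisor
on a Fano variety}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 430--441.

\bibitem[To\"e12]{Toen} B.~To\"en, \textit{Derived Azumaya algebras and generators for
twisted derived categories}, Invent. Math. \textbf{189} (2012), 581--652.

\end{thebibliography}

\end{document}
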